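\documentclass{amsart}

\usepackage{amsmath, amssymb, stmaryrd, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{A short proof of the reduction theorem for coisotropic A-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the theorem of Leung-Xie-Yau that a $G$-invariant coisotropic A-brane $\mathcal{B}$ on a Hamiltonian $G$-manifold $X$, of any rank and with neat moment section, reduces to a coisotropic A-brane $\mathcal{B}_{\red}$ on $X \sslash G$. The A-brane axioms amount to two conditions on a linear relation between tangent vectors. By Lagrange multipliers, every related pair for $\mathcal{B}_{\red}$ lifts to a related pair for $\mathcal{B}$, so both conditions are inherited.
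\end{abstract}

\maketitle

\section{Introduction}
Coisotropic A-branes were proposed by Kapustin-Orlov \cite{KapOrl2003} as additional objects of the Fukaya category, and were extended to higher rank by Herbst \cite{Her2012}. Recently, Leung-Xie-Yau \cite{LeuXieYau2025} showed that they are compatible with Marsden-Weinstein-Meyer reduction \cite{MarWei1974, Mey1973}. This is a source of A-branes which are neither Lagrangian nor space-filling, a class whose quantization is studied in \cite{LeuYauYe2026}. The purpose of this paper is to simplify the proof of the reduction theorem. We work in the setting of \cite{LeuXieYau2025}.

\begin{assumption}
	\label{Assumption 1.1}
	A compact connected Lie group $G$ acts on a symplectic manifold $(X, \omega)$ with an equivariant moment map $\mu: X \to \mathfrak{g}^*$, and the action on $Z := \mu^{-1}(0)$ is free.
\end{assumption}

A $G$-invariant A-brane $\mathcal{B} = (C, E, \nabla)$ has a \emph{moment section} $\mu_\mathcal{B}$, whose normalized trace is a map $\nu: C \to \mathfrak{g}^* \otimes \mathbb{C}$. When $\mu_\mathcal{B}$ is \emph{neat} (see Definition \ref{Definition 3.2}), $C_{\red} := \nu^{-1}(0)/G$ is a submanifold of $X \sslash G := Z/G$ and carries a quotient bundle with connection $(E_{\red}, \nabla_{\red})$. The following is \cite[Theorem 1.2]{LeuXieYau2025}.

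\begin{theorem}[$=$ Theorem \ref{Theorem 4.1}]
	\label{Theorem 1.2}
	For every $G$-invariant coisotropic A-brane $\mathcal{B}$ on $(X, \omega)$ with neat moment section, $\mathcal{B}_{\red} := (C_{\red}, E_{\red}, \nabla_{\red})$ is a coisotropic A-brane on $(X \sslash G, \omega_{\red})$.
\end{theorem}

The only earlier proof that we know of is the original one. It first establishes a reduction theorem for abstract transverse holomorphic symplectic manifolds. To do so, it computes the null distribution of $\nu^{-1}(0)$, proves by a dimension count that its rank is constant, and transports the transverse complex structure to $\nu^{-1}(0)$ and then to $C_{\red}$. Two further arguments show that $C_{\red}$ is coisotropic and that the traceless curvature has type $(1, 1)$.\par
We replace all these steps by one lifting argument. Let $F$ be the real $2$-form given by the normalized trace of the curvature, and say that $u \in T_xC$ is related to $v \in T_xX$ if
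\begin{equation}
	\label{Equation 1.1}
	F(u, \cdot) = \omega(v, \cdot) \quad \text{on } T_xC.
\end{equation}
Unlike the transverse complex structure, this relation makes sense for any submanifold with a $2$-form. It is therefore available on $C_{\red}$ before anything has been proved about $C_{\red}$. An arbitrary lift of a related pair for $\mathcal{B}_{\red}$ satisfies \eqref{Equation 1.1} on $\ker d\nu_x$, hence on $T_xC$ up to Lagrange multipliers for $\operatorname{Re} \nu$ and $\operatorname{Im} \nu$. These two maps are moment maps for $F$ and $\omega$, so the multipliers can be absorbed by moving $u$ and $v$ in the directions of the $G$-orbit. All the axioms then pass from $\mathcal{B}$ to $\mathcal{B}_{\red}$ at once.\par
Let us indicate what is borrowed. The relation \eqref{Equation 1.1} is the generalized tangent bundle of Gualtieri, and the rank-$1$ case of Proposition \ref{Proposition 2.2} is due to him \cite{Gua2004, Gua2011}. Restricting such a subspace and pushing it forward is the usual mechanism of reduction in Dirac and generalized complex geometry \cite{BurCavGua2007, Cou1990, Zam2008}. The closest precedent for our lifting argument is the theorem of Ben-Bassat and Boyarchenko \cite{BenBoy2004} that linear generalized Lagrangian relations compose. None of these results is assumed below. Besides standard facts about connections and free actions of compact groups, we only quote the Marsden-Weinstein-Meyer theorem.\par
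In Section \ref{Section 2}, we express the A-brane axioms through \eqref{Equation 1.1}. Section \ref{Section 3} recalls moment sections and neatness. In Section \ref{Section 4}, we construct $\mathcal{B}_{\red}$ and prove Theorem \ref{Theorem 1.2}.

\section{Coisotropic A-branes and linear relations}
\label{Section 2}
We recall the definition of A-branes in Subsection \ref{Subsection 2.1} and reformulate it in Subsection \ref{Subsection 2.2}. The group $G$ plays no role in this section.

\subsection{Coisotropic A-branes of arbitrary rank}
\label{Subsection 2.1}
\quad\par
Let $C$ be any submanifold of $X$, and $E$ be a Hermitian vector bundle of rank $r$ over $C$ with a unitary connection $\nabla$ of curvature $F^\nabla$. Put
\begin{equation*}
	F := \tfrac{\sqrt{-1}}{r} \operatorname{Tr} F^\nabla, \quad F_0 := F^\nabla + \sqrt{-1} F \cdot \operatorname{Id}_E \quad \text{and} \quad \Omega := F + \sqrt{-1} \omega \vert_C.
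\end{equation*}
Then $F$ is real, $F_0$ is traceless and $\Omega$ is closed. Let $\mathcal{F} := \ker F \cap \ker (\omega \vert_C) \subset TC$ be the real kernel of $\Omega$. A form and the form which it induces on $TC/\mathcal{F}$ are denoted by the same symbol.

\begin{definition}[\cite{Her2012, KapOrl2003}; see {\cite[Section 2]{LeuXieYau2025}}]
	\label{Definition 2.1}
	The triple $\mathcal{B} = (C, E, \nabla)$ is a \emph{(coisotropic) A-brane} if $C$ is coisotropic and the following conditions hold.
	\begin{enumerate}
		\item $\Omega$ is \emph{transverse holomorphic symplectic}: $\mathcal{F}$ is a vector subbundle, and $TC/\mathcal{F}$ has an almost complex structure $I$ with $F(\cdot, \cdot) = \omega(I \cdot, \cdot)$.
		\item $F_0$ is \emph{of transverse type} $(1, 1)$: it descends to $TC/\mathcal{F}$, where $F_0(I \cdot, I \cdot) = F_0(\cdot, \cdot)$.
	\end{enumerate}
\end{definition}

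\subsection{A pointwise criterion}
\label{Subsection 2.2}
\quad\par
For any triple $(C, E, \nabla)$ as above, not necessarily an A-brane, and any $x \in C$, define
\begin{equation*}
	\tau_x := \{ (u, v) \in T_xC \times T_xX: F(u, w) = \omega(v, w) \text{ for all } w \in T_xC \}.
\end{equation*}

\begin{proposition}
	\label{Proposition 2.2}
	$(C, E, \nabla)$ is an A-brane if and only if, for all $x \in C$ and $(u, v), (u', v') \in \tau_x$,
	\begin{enumerate}
		\item[(A1)] $(v, -u) \in \tau_x$ (in particular, $v \in T_xC$); and
		\item[(A2)] $F_0(v, v') = F_0(u, u')$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	Let $N := (TC)^{\perp \omega}$, which is always a vector subbundle of $TX \vert_C$. As $\omega$ is non-degenerate, each $u \in T_xC$ occurs in a pair $(u, v) \in \tau_x$, and $v$ is unique modulo $N_x$. Both sides of the equivalence imply that
	\begin{equation}
		\label{Equation 2.1}
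		N \subset TC \quad \text{and} \quad F(N, \cdot) = 0.
	\end{equation}
	For an A-brane, this follows from coisotropy and $F(\cdot, n) = \omega(I \cdot, n) = 0$ for $n \in N_x$. Under (A1), it holds because $(0, n) \in \tau_x$ gives $(n, 0) \in \tau_x$.\par
	We may thus assume \eqref{Equation 2.1}. Then $C$ is coisotropic, $\mathcal{F} = N$ is a subbundle, and $\omega$ is non-degenerate on $TC/N$. So $F(\cdot, \cdot) = \omega(I \cdot, \cdot)$ for a unique smooth endomorphism $I$ of $TC/N$, and
	\begin{equation*}
		\tau_x = \{ (u, v) \in T_xC \times T_xC: v + N_x = I(u + N_x) \}.
	\end{equation*}
	Hence (A1) says that $I^2 = -\operatorname{Id}$, which is Condition (1) of Definition \ref{Definition 2.1}. Condition (2) clearly implies (A2). Conversely, (A2) with $(u, v) = (n, 0)$ shows that $F_0$ descends to $TC/N$, and (A2) then reads $F_0(I \cdot, I \cdot) = F_0(\cdot, \cdot)$.
\end{proof}

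\begin{remark}
	The map $(u, v) \mapsto u + \iota_v \omega$ identifies $\tau$ with the generalized tangent bundle of $(C, F)$. Condition (A1) is its stability under the generalized complex structure defined by $\omega$ (see \cite[Example 7.8]{Gua2004} and \cite[Section 6]{Gua2011}).
\end{remark}

\section{Moment sections of $G$-invariant A-branes}
\label{Section 3}
This section recalls from \cite{LeuXieYau2025} the hypothesis of Theorem \ref{Theorem 1.2}. Let $\chi$ be the infinitesimal $\mathfrak{g}$-action on $X$, with the convention $\iota_{\chi(a)} \omega = d \langle \mu, a \rangle$.

\begin{definition}
	An A-brane $\mathcal{B} = (C, E, \nabla)$ is $G$-\emph{invariant} if $G$ preserves $C$ and $E$ is a $G$-equivariant bundle whose metric and connection are invariant. Write $\mathcal{L}_a^E$ for the Lie derivative of sections of $E$ along $a \in \mathfrak{g}$, and put $m_a := \mathcal{L}_a^E - \nabla_{\chi(a)}$. The \emph{moment section} $\mu_\mathcal{B}$ and the \emph{moment trace} $\nu$ are given by
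	\begin{equation*}
		\langle \mu_\mathcal{B}, a \rangle := m_a + \langle \mu \vert_C, a \rangle \cdot \operatorname{Id}_E \quad \text{and} \quad \nu := \tfrac{\sqrt{-1}}{r} \operatorname{Tr} \mu_\mathcal{B}: C \to \mathfrak{g}^* \otimes \mathbb{C}.
	\end{equation*}
\end{definition}

Both $\mathcal{L}_a^E$ and $\nabla_{\chi(a)}$ are derivations along $\chi(a)$ preserving the metric, so $m_a$ is a skew-Hermitian endomorphism of $E$. Thus $\operatorname{Im} \nu = \mu \vert_C$. The map $\nu$ is $G$-equivariant, since all the data are invariant. For a vector field $w$ on $C$, invariance of $\nabla$ gives $[\mathcal{L}_a^E, \nabla_w] = \nabla_{[\chi(a), w]}$, whence the classical identity (cf. \cite[Section 7.1]{BerGetVer1992})
\begin{equation*}
	F^\nabla(\chi(a), w) = [\nabla_{\chi(a)} - \mathcal{L}_a^E, \nabla_w] = \nabla_w m_a.
\end{equation*}
Taking traces, we obtain
\begin{equation}
	\label{Equation 3.1}
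	d \langle \nu, a \rangle = \iota_{\chi(a)} F + \sqrt{-1} \, \iota_{\chi(a)} \omega \vert_C.
\end{equation}

\begin{definition}
	\label{Definition 3.2}
	The moment section $\mu_\mathcal{B}$ is \emph{neat} if
	\begin{enumerate}
		\item $C^0 := \nu^{-1}(0)$ is a submanifold of $C$ with $T_xC^0 = \ker d\nu_x$ for all $x \in C^0$; and
		\item $\nabla_{\chi(a)} = \mathcal{L}_a^E$ on sections of $E \vert_{C^0}$ for all $a \in \mathfrak{g}$.
	\end{enumerate}
\end{definition}

\section{Brane reduction by lifting}
\label{Section 4}
Fix a $G$-invariant A-brane $\mathcal{B} = (C, E, \nabla)$ with neat moment section. Subsection \ref{Subsection 4.1} recalls the construction of the triple $\mathcal{B}_{\red}$ in \cite{LeuXieYau2025}, and Subsection \ref{Subsection 4.2} shows that it is an A-brane.

\subsection{The reduced triple}
\label{Subsection 4.1}
\quad\par
Under Assumption \ref{Assumption 1.1}, the Marsden-Weinstein-Meyer theorem \cite{MarWei1974, Mey1973} states that $Z$ is a submanifold with $T_xZ = \ker d\mu_x$, the quotient map $q: Z \to X \sslash G$ is a principal $G$-bundle, and $\omega \vert_Z$ descends to a symplectic form $\omega_{\red}$. Since $\nu$ is equivariant and $\operatorname{Im} \nu = \mu \vert_C$, $C^0$ is a $G$-invariant submanifold of $Z$. Therefore, $C_{\red} = C^0/G$ is a submanifold of $X \sslash G$, and $E_{\red} := (E \vert_{C^0})/G$ is a Hermitian vector bundle over it.\par
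A section of $E_{\red}$ is an invariant section $s$ of $E \vert_{C^0}$. The $1$-form $\nabla s$ is invariant, and it is horizontal because $\nabla_{\chi(a)} s = \mathcal{L}_a^E s = 0$. It thus descends to $C_{\red}$. This defines a unitary connection $\nabla_{\red}$ whose pullback is $\nabla \vert_{C^0}$. Let $F_{\red}$, $F_{0, \red}$ and $\tau_{\red}$ be the objects attached to $(C_{\red}, E_{\red}, \nabla_{\red})$ in Section \ref{Section 2}. As curvature commutes with pullback, we have
\begin{equation}
	\label{Equation 4.1}
	q^*\omega_{\red} = \omega \vert_Z, \quad q^*F_{\red} = F \vert_{C^0} \quad \text{and} \quad q^*F_{0, \red} = F_0 \vert_{C^0}.
\end{equation}

\subsection{The reduced triple is an A-brane}
\label{Subsection 4.2}

\begin{theorem}[$=$ Theorem \ref{Theorem 1.2}]
	\label{Theorem 4.1}
	$\mathcal{B}_{\red} = (C_{\red}, E_{\red}, \nabla_{\red})$ is an A-brane on $(X \sslash G, \omega_{\red})$.
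\end{theorem}

The proof rests on the following lifting lemma.

\begin{lemma}
	\label{Lemma 4.2}
	Let $x \in C^0$ and $\tau_x^0 := \tau_x \cap (T_xC^0 \times T_xC^0)$. Then $\tau_{\red, q(x)} = (dq \times dq)(\tau_x^0)$.
\end{lemma}
\begin{proof}
	The inclusion $\supset$ is immediate from \eqref{Equation 4.1}. For the other one, let $K := \ker dq_x \subset T_xC^0$ be the tangent space of the orbit through $x$. By \eqref{Equation 3.1} and neatness,
	\begin{equation}
		\label{Equation 4.2}
		T_xC^0 = \{ w \in T_xC: F(k, w) = \omega(k, w) = 0 \text{ for all } k \in K \}.
	\end{equation}
	Take a pair in $\tau_{\red, q(x)}$ and any lift $(u, v) \in T_xC^0 \times T_xZ$ of it. By \eqref{Equation 4.1}, the linear form $F(u, \cdot) - \omega(v, \cdot)$ on $T_xC$ vanishes on $T_xC^0$. It is therefore a linear combination of the forms which cut out $T_xC^0$ in \eqref{Equation 4.2}. That is, there are $k_1, k_2 \in K$ such that
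	\begin{equation*}
		F(u, \cdot) - \omega(v, \cdot) = F(k_1, \cdot) - \omega(k_2, \cdot) \quad \text{on } T_xC.
	\end{equation*}
	Replacing $(u, v)$ by the lift $(u - k_1, v - k_2)$, we may assume that $(u, v) \in \tau_x$.\par
	It remains to check that $v \in T_xC^0$. By (A1) for $\mathcal{B}$, we have $v \in T_xC$ and $F(k, v) = -\omega(k, u)$ for all $k \in K$. But $\omega(k, u) = \omega(k, v) = 0$ by \eqref{Equation 4.1}, since $u, v \in T_xZ$ and $dq(k) = 0$. Hence $v \in T_xC^0$ by \eqref{Equation 4.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
	Fix $x \in C^0$. By Lemma \ref{Lemma 4.2}, any two pairs in $\tau_{\red, q(x)}$ are the images of some $(u, v), (u', v') \in \tau_x^0$. By (A1) for $\mathcal{B}$, $(v, -u) \in \tau_x^0$, so its image $(dq(v), -dq(u))$ lies in $\tau_{\red, q(x)}$. By \eqref{Equation 4.1} and (A2) for $\mathcal{B}$,
	\begin{equation*}
		F_{0, \red}(dq(v), dq(v')) = F_0(v, v') = F_0(u, u') = F_{0, \red}(dq(u), dq(u')).
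	\end{equation*}
	Thus $\mathcal{B}_{\red}$ satisfies (A1) and (A2), and it is an A-brane by Proposition \ref{Proposition 2.2}.
\end{proof}

We end with an example in which the correction of the lift can be seen explicitly.

\begin{example}
	Suppose that $C = X$, so that $\tau_x$ is the graph of $I$ and $T_xC^0$ is $I$-invariant by \eqref{Equation 4.2}. For $0 \neq k \in K$, the pair $(k, Ik) \in \tau_x^0$ projects to $(0, dq(Ik)) \in \tau_{\red, q(x)}$. The obvious lift $(0, Ik)$ of this pair is not in $\tau_x$, and it is corrected by $k_1 = -k$ and $k_2 = 0$.
\end{example}

\end{document}
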